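# Weak decays of $B_c$ into two hadrons to all orders in flavor SU(3) breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flavor SU(3) relations among $B_c$ decays receive corrections linear in the strange quark mass. We determine which relations survive at each order of this breaking. The reduced amplitudes between any two SU(3) representations are obtained in closed form to all orders. For the five nonleptonic $b$ and $c$ quark Hamiltonians and arbitrary external multiplets, we prove that isospin and U-spin generate every linear amplitude relation at every order, and we count these relations. We then classify the relations among two-body $B_c$ widths. For two pseudoscalars and for baryon pairs containing a decuplet, there are ten relations beyond isospin that are free of first-order breaking. Two combinations of them are also free of second-order breaking. For $B_c\to D+P$ and $B_c\to T_8+\bar T_8$ with generic strong phases, only isospin relations survive.

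## I. Introduction

The $B_c$ meson decays through its bottom quark, through its charm quark, or by annihilation of the two. Since it is a flavor singlet, the flavor structure of the weak Hamiltonian passes directly to the final hadrons. The LHCb observations of $B_c^+\to B_s^0\pi^+$ and $B_c^+\to D^0K^+$ [1] opened this structure to experiment.

Exact SU(3) symmetry was applied to charmless $B_c$ decays in Ref. [2], and to decays with a heavy meson in Refs. [3, 4]. Zhu, Han, Ma and Xiao [5] treated $D+P(V)$, $B+P(V)$, two light mesons, and pairs of octet ($T_8$) or decuplet ($T_{10}$) baryons. Their width ratios and CP relations have corrections of first order in the breaking parameter $\varepsilon\sim0.2$–$0.3$.

Beyond the symmetry limit, the general theory has been developed for the U-spin subgroup. Gavrilova, Grossman and Schacht classified its amplitude relations to all orders [6], and their construction has been extended and automated [7]. U-spin rate relations beyond leading order appear in Refs. [7–9].

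For the full group, Grossman and Robinson computed the first-order relations for $D\to PP,PV$ as the kernel of a Clebsch–Gordan matrix [10]. Ladder operators have been used to generate relations [10, 11], and higher orders were explored in Ref. [12]. For an octet Hamiltonian, the first-order two-body relations have the form of the old coupling-constant sum rules [13]. To our knowledge, no classification for SU(3) covers arbitrary multiplets and arbitrary order.

In this paper we give that classification and apply it to the $B_c$ meson. Sec. II describes the multiplets and the expansion. Sec. III derives the amplitudes and all their linear relations. Sec. IV treats decay widths and CP asymmetries, and Sec. V concludes.

## II. Particle multiplets

We label an irreducible representation by integers $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3)$, defined up to a common shift:
$$\mathbf 3=(1,0,0),\quad \bar{\mathbf 3}=(1,1,0),\quad \mathbf 6=(2,0,0),\quad \bar{\mathbf 6}=(1,1,-1),$$
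$$\mathbf 8=(1,0,-1),\quad \mathbf{10}=(2,-1,-1),\quad \mathbf{15}=(2,0,-1).$$
The heavy mesons $q\bar c$ and $q\bar b$ are triplets. The light mesons $P,V$ and the baryons $T_8$ are octets.

The isospin multiplets of $\lambda$ occur once each. They are the integer points $(a,b)$ with
$$\lambda_1\ge a\ge\lambda_2\ge b\ge\lambda_3,\qquad I=\tfrac12(a-b),\qquad Y=a+b-\tfrac23\textstyle\sum_i\lambda_i. \tag{1}$$
Their members are $|a,b,c\rangle$ with $a\ge c\ge b$. Put
$$x=a,\qquad y=b-1,\qquad p_\lambda(z)=\prod_{i=1}^3(z-\lambda_i+i-1).$$
Let $E_{ij}$ be the generators, with $1,2,3=u,d,s$. The Gelfand–Tsetlin formulas [14] give the nonzero matrix elements of $U_+=E_{23}$ as the positive roots of
$$\langle a{+}1,b,c|E_{23}|a,b,c\rangle^2=\frac{-p_\lambda(x)(x+1-c)}{(x-y)(x-y+1)},$$
$$\langle a,b{+}1,c|E_{23}|a,b,c\rangle^2=\frac{p_\lambda(y)(c-y-1)}{(x-y)(x-y-1)}. \tag{2}$$

We label a weak operator by the light flavors it creates. After removal of the CKM factors, the physical operators $h_m$ form one U-spin multiplet. Its spin is $U_H=\frac12$ for $b$ decays and $U_H=1$ for $c$ decays. Table I lists the five cases. Each $h_m$ contains all isospins from $|I_3|$ up to a maximum $I_m$.

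We treat the coefficients of different CKM structures as independent. As in Ref. [5], we neglect $V_{cb}^*V_{ub}$ in charm decay and take the penguin to be a triplet.

**Table I.** Weak Hamiltonians. Semicolons separate the members of the U-spin multiplet.

| Class | Transition | $h_m$ | Representations | Points $(a,b)$ |
|---|---|---|---|---|
| 1 | $b\to c\bar cq$, penguin | $d$; $s$ | $\mathbf 3$ | $(1,0)$; $(0,0)$ |
| 2 | $b\to c\bar uq$ | $d\bar u$; $s\bar u$ | $\mathbf 8$ | $(1,-1)$; $(0,-1)$ |
| 3 | $b\to u\bar cq$ | $ud$; $us$ | $\bar{\mathbf 3},\mathbf 6$ | $(1,1),(2,0)$; $(1,0)$ |
| 4 | $b\to u\bar uq$ | $u\bar ud$; $u\bar us$ | $\mathbf 3,\bar{\mathbf 6},\mathbf{15}$ | $(1,0),(2,-1)$; $(0,0),(1,-1)$ |
| 5 | $c\to uq\bar q'$ | $us\bar d$; $u(s\bar s-d\bar d)$; $ud\bar s$ | $\bar{\mathbf 6},\mathbf{15}$ | $(1,-1)$; $(1,0),(2,-1)$; $(1,1),(2,0)$ |

Let $\mathcal H$ be the SU(3) representation of the operators and $\mathcal V$ that of the final states. For a nonsinglet parent, $\mathcal V$ also contains the conjugate of the initial multiplet as a tensor factor. In each partial wave the amplitudes are $\langle f|X|h_m\rangle$, with a linear map $X:\mathcal H\to\mathcal V$. We assume exact isospin and the usual spurion expansion,
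$$X=\sum_{n\ge0}\varepsilon^n\,\Phi_n(M,\dots,M),\qquad M=\mathrm{diag}(0,0,1). \tag{3}$$
The multilinear maps $\Phi_n$ are SU(3) covariant and otherwise arbitrary. A relation *holds through order $n$* if its error is $O(\varepsilon^{n+1})$ for every choice of these maps.

The possible values of $\Phi_n(M,\dots,M)$ form the space
$$F_n=\{\text{maps with } I=Y=0 \text{ belonging to the representations } (j,0,-j),\ j\le n\}. \tag{4}$$
Indeed, the rotations of $M^{\otimes n}$ span $\mathrm{Sym}^n\mathbf 3\otimes\mathrm{Sym}^n\bar{\mathbf 3}=\bigoplus_{j\le n}(j,0,-j)$. Hence $M^{\otimes n}$ has a nonzero component in each summand, along its only state with $I=Y=0$. The map $\Phi_n$ can be chosen independently on each summand.

Below, $\eta$ is the mass eigenstate that becomes $\eta_8$ at $\varepsilon=0$. Its mixing with the singlet is part of the expansion (3). For vector mesons the amplitude relations apply to $\omega_8$, and we claim no width relations involving $\omega$ or $\phi$.

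## III. SU(3) decay amplitudes to all orders

### A. Reduced amplitudes

Take irreducible components $\lambda\subset\mathcal H$ and $\mu\subset\mathcal V$, labeled so that $\sum\lambda_i=\sum\mu_i$. Define
$$r_i^-=\min(\lambda_i,\mu_i)+1-i,\qquad r_i^+=\max(\lambda_i,\mu_i)+1-i.$$
Their common isospin multiplets fill the rectangle
$$r_2^+<x\le r_1^-,\qquad r_3^+<y\le r_2^-.$$
On each of these multiplets $X$ acts as a number $X(x,y)$. Introduce
$$n_0=\tfrac12\sum_i|\lambda_i-\mu_i|,\qquad \omega(z)=\prod_{i=1}^3\ \prod_{t=r_i^-+1}^{r_i^+}(z-t),\qquad w=\sqrt{|\omega(x)\omega(y)|}.$$
The factor $w$ has no zero on the rectangle.

*The general solution of Eq. (3) is*
$$\boxed{\,X=\varepsilon^{n_0}\,w\sum_{k\ge0}\varepsilon^kP_k(Y,g),\qquad g=I(I+1)-\tfrac14Y^2,\,} \tag{5}$$
*where $P_k$ is an arbitrary polynomial of total degree at most $k$.*

For $\lambda=\mu$ we have $n_0=0$ and $w=1$, and Eq. (5) is the known higher-order Gell-Mann–Okubo formula [15]. Square-root factors such as $w$ are familiar from the pattern calculus for tensor operators [16].

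To prove Eq. (5), we use the Casimir operator $L=\frac12\sum_{ij}\mathrm{ad}E_{ij}\,\mathrm{ad}E_{ji}$, which equals $j(j+2)$ on $(j,0,-j)$. For a map that conserves isospin and hypercharge,
$$LX=\tfrac12\sum_{\alpha=1,2}\big([E_{\alpha3},[E_{3\alpha},X]]+[E_{3\alpha},[E_{\alpha3},X]]\big).$$
These generators move $(x,y)$ to $(x+1,y)$, $(x-1,y)$, $(x,y+1)$ or $(x,y-1)$. Assign to the four moves the values $t=x,\ x-1,\ y,\ y-1$.

By Eq. (2) and $E_{13}=[E_{12},E_{23}]$, each move equals $|p_\lambda(t)|^{1/2}$ times a map independent of $\lambda$. Summing Eq. (2) over $c$ gives $|p_\lambda(t)|/2$, and isospin gives the same sum for $E_{13}$. The multiplet has $x-y$ members, so
$$(x-y)(LX)(x,y)=\sum_{\rm moves}\Big[\tfrac12\big(|p_\lambda(t)|+|p_\mu(t)|\big)X(x,y)-\sqrt{|p_\lambda(t)p_\mu(t)|}\,X(x',y')\Big], \tag{6}$$
where $(x',y')$ is the point reached.

Let $p_\pm(z)=\prod_i(z-r_i^\pm)$. Then
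$$p_+p_-=p_\lambda p_\mu,\qquad \frac{\omega(z+1)}{\omega(z)}=\frac{p_-(z)}{p_+(z)}.$$
All four cubics are nonpositive at $t=x,x-1$ and nonnegative at $t=y,y-1$. An upward move out of the rectangle has $p_-(t)=0$, and a downward one has $p_+(t)=0$. Substituting $X=wf$ in Eq. (6) therefore gives, also on the boundary,
$$w^{-1}L(wf)=\frac{(\Lambda_x-\Lambda_y)f}{x-y}. \tag{7}$$
Here $\Lambda$ acts on one variable:
$$\Lambda f(z)=p_-(z)[f(z+1)-f(z)]+p_+(z-1)[f(z-1)-f(z)]+v(z)f(z),$$
$$v(z)=p_-(z)+p_+(z-1)-\tfrac12\sum_{\nu=\lambda,\mu}[p_\nu(z)+p_\nu(z-1)].$$

The roots of $p_\lambda$ and of $p_\mu$ have the same sum $s$, and those of $p_\pm$ sum to $s\pm n_0$. The six roots of $p_+p_-$ are those of $p_\lambda p_\mu$, so the sums of their squares agree. Expanding the cubics gives
$$p_-(z)-p_+(z-1)=(2n_0+3)z^2+\cdots,\qquad v(z)=n_0(n_0+2)z+\text{const}.$$
Thus $\Lambda z^k=\kappa_kz^{k+1}+\text{lower powers}$, with
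$$\kappa_k=k(2n_0+3)+k(k-1)+n_0(n_0+2)=(n_0+k)(n_0+k+2). \tag{8}$$

Let $S_k$ be the symmetric polynomials of degree at most $k$ in each of $x$ and $y$, with $S_{-1}=0$. For $f\in S_k$ the numerator of Eq. (7) is antisymmetric, so the quotient is a symmetric polynomial. Its degree in $x$ is at most $k$, and its $x^k$ coefficient is $\kappa_k$ times that of $f$. Hence
$$(L-\kappa_k)\,wS_k\subset wS_{k-1}.$$

Since $x>y$, symmetric polynomials separate the points of the rectangle, and the spaces $wS_k$ exhaust all functions on it. The operator $L$ is diagonalizable and the $\kappa_k$ increase strictly. Therefore $wS_k$ is exactly the sum of the eigenspaces with $j\le n_0+k$. This means $F_{n_0+k}=wS_k$, and $F_n=0$ for $n<n_0$.

Finally, $S_k$ consists of the polynomials of total degree at most $k$ in $x+y$ and $xy$. By Eq. (1), these variables are related to $Y$ and $g$ by an invertible affine map. This proves Eq. (5).

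### B. The complete set of amplitude relations

Decays involve only the restriction $\mathcal A$ of $X$ to the physical operators $h_m$. It conserves $I_3$ and $Y$, and it obeys the isospin rule
$$\mathcal A\,h_m\ \text{contains no isospin larger than } I_m. \tag{9}$$
The representation $(j,0,-j)$ contains no U-spin above $j$. For $X\in F_n$, the map $\mathcal A$ therefore has U-spin at most $n$:
$$\sum_{k=0}^{n+1}(-1)^k\binom{n+1}{k}\,U_+^{\,n+1-k}\,\mathcal A\,U_+^{\,k}=0. \tag{10}$$
The matrix elements of Eq. (10) are the U-spin relations of Refs. [6, 7].

To count the solutions, fix $\mu\subset\mathcal V$. For each $h_m$, count the points in Table I that belong to $\mu$, and order these numbers as $N_0\ge N_1\ge\cdots$. Let $U_\mu$ be the largest U-spin in $\mu$ at the charge of the $h_m$. Applying Eq. (1) to the $(d,s)$ subgroup gives
$$e_{\max}\equiv U_\mu+U_H=\begin{cases}\min(\mu_1,1-\mu_3),&b\text{ decays},\\ 1+\min(\mu_1,-\mu_3),&c\text{ decays}.\end{cases}$$
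We call the following integers the *exponents* of $\mu$:
$$e_{ik}=e_{\max}-i-k,\qquad 0\le k<N_i. \tag{11}$$

Our main result is the following.

*For every Hamiltonian in Table I, every $\mathcal V$ and every $n$, Eqs. (9) and (10) generate all linear amplitude relations that hold through order $n$. The number of independent amplitudes through that order is*
$$\boxed{\,d_n=\sum_\mu \mathrm{mult}_{\mathcal V}(\mu)\ \#\{(i,k):e_{ik}(\mu)\le n\}.\,} \tag{12}$$
*The number of relations beyond isospin is the corresponding count of exponents larger than $n$.*

It suffices to treat one irreducible $\mu$. Let $G_n$ be the solution space of Eqs. (9) and (10). It contains the restriction of $F_n$. We show that $\dim G_n\le d_n$ and that the restriction has dimension at least $d_n$. The two spaces then coincide.

*Overlap of the two bases.* Consider the states of $\mu$ with given $I_3$ and $Y$. Their isospins are consecutive and occur once each. The same is true of their U-spins, which at the charge of the $h_m$ are $U_\mu,U_\mu-1,\dots$

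By Eq. (2), $U_-U_+$ is tridiagonal in the isospin basis. The entry joining $(a,b)$ to $(a+1,b-1)$ comes from the single intermediate point $(a+1,b)$, and it is nonzero. The eigenvalue equation is thus a three-term recurrence. The first component of an eigenvector is nonzero, and its $r$-th component is the first times a polynomial of degree $r-1$ in the eigenvalue.

A nonzero polynomial of degree below $N$ has fewer than $N$ roots. So a nonzero combination of the lowest $N$ isospins cannot be orthogonal to $N$ different U-spin eigenstates.

*Upper bound.* Let $\mathcal A^{(k)}$ be the part of $\mathcal A$ with final U-spin $U'=U_\mu-k$. It has at most one entry $\mathcal A^{(k)}_m$ for each $m$. Suppose that $\mathcal A\in G_n$ and $\mathcal A^{(0)}=\dots=\mathcal A^{(k-1)}=0$. By Eq. (9) and the overlap property, $\mathcal Ah_m$ vanishes unless more than $k$ points of $h_m$ belong to $\mu$. This leaves $s_k=\#\{i:N_i>k\}$ values of $m$.

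Let $c_m$ be the entries of the map from spin $U_H$ to spin $U'$ with the largest total spin, $U'+U_H=e_{\max}-k$. They are stretched Clebsch–Gordan coefficients and do not vanish. Multiplication by $m$ is a component of a vector operator, so $m^ic_m$ contains only total spins of at least $e_{\max}-k-i$. Equation (10) then implies
$$\sum_m m^ic_m\,\mathcal A^{(k)}_m=0,\qquad 0\le i<e_{\max}-k-n.$$
This Vandermonde system leaves $\#\{0\le i<s_k:e_{ik}\le n\}$ free parameters. Summing over $k$ gives $\dim G_n\le d_n$.

*Lower bound.* Solving the inequalities (1) gives every $\mu$ that contains a point of Table I. These are listed in Table II, with the exponents from Eq. (11). In each row, the displayed $\lambda$ has $n_0$ equal to the smallest exponent.

**Table II.** Exponents of all representations that can be reached.

| Class | $\mu$ | $N_i$ | $\lambda$ | Exponents |
|---|---|---|---|---|
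| 1 | $(j+1,0,-j),\ j\ge0$ | 1,1 | $\mathbf 3$ | $j,\ j+1$ |
| 1 | $(j,1,-j),\ j\ge1$ | 1 | $\mathbf 3$ | $j$ |
| 2 | $(j,0,-j),\ j\ge1$ | 1,1 | $\mathbf 8$ | $j-1,\ j$ |
| 2 | $(j+1,-1,-j),\ j\ge1$ | 1,1 | $\mathbf 8$ | $j,\ j+1$ |
| 2 | $(j,1,-j-1),\ j\ge1$ | 1 | $\mathbf 8$ | $j$ |
| 3 | $(1,1,0)$ | 1,1 | $\bar{\mathbf 3}$ | $0,\ 1$ |
| 3 | $(j+2,0,-j),\ j\ge0$ | 1,1 | $\mathbf 6$ | $j,\ j+1$ |
| 3 | $(j+1,1,-j),\ j\ge1$ | 2,1 | $\mathbf 6;\ \bar{\mathbf 3}$ | $j,\ j,\ j+1$ |
| 3 | $(j,2,-j),\ j\ge2$ | 1 | $\mathbf 6$ | $j$ |
| 4 | $(1,0,0)$ | 1,1 | $\mathbf 3$ | $0,\ 1$ |
| 4 | $(1,1,-1)$ | 1,1 | $\bar{\mathbf 6}$ | $0,\ 1$ |
| 4 | $(j+1,0,-j),\ j\ge1$ | 2,2 | $\mathbf{15}$ | $j-1,\ j,\ j,\ j+1$ |
| 4 | $(j,1,-j),\ j\ge2$ | 2,1 | $\bar{\mathbf 6};\ \mathbf{15}$ | $j-1,\ j-1,\ j$ |
| 4 | $(j+2,-1,-j),\ j\ge1$ | 1,1 | $\mathbf{15}$ | $j,\ j+1$ |
| 4 | $(j,2,-j-1),\ j\ge2$ | 1 | $\mathbf{15}$ | $j$ |
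| 5 | $(1,0,0)$ | 1 | $\mathbf{15}$ | $1$ |
| 5 | $(1,1,-1)$ | 1,1,1 | $\bar{\mathbf 6}$ | $0,\ 1,\ 2$ |
| 5 | $(j+1,0,-j),\ j\ge1$ | 2,1,1 | $\mathbf{15}$ | $j-1,\ j,\ j,\ j+1$ |
| 5 | $(j,1,-j),\ j\ge2$ | 2,2,1 | $\mathbf{15};\ \bar{\mathbf 6}$ | $j-1,\ j-1,\ j,\ j,\ j+1$ |
| 5 | $(j+2,-1,-j),\ j\ge1$ | 1,1 | $\mathbf{15}$ | $j,\ j+1$ |
| 5 | $(j,2,-j-1),\ j\ge2$ | 1,1 | $\mathbf{15}$ | $j,\ j+1$ |

The projection of $h_m$ on $\lambda$ is a nonzero U-spin eigenstate in a weight space of dimension one or two. By the overlap property it has a component along every isospin in that space. The physical amplitudes are therefore nonzero multiples of Eq. (5), evaluated at those points of Table I that lie in both $\lambda$ and $\mu$.

In the $(Y,g)$ plane, only four configurations occur. Polynomials of degree at most $0,1,2$ have the following ranks on them:

- One point gives $1,1,1$.
- Two points give $1,2,2$.
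- Three collinear points give $1,2,3$. This is the case $\mu=\bar{\mathbf 6}$ in class 5.
- Four points give $1,3,4$. Exactly two of them have $a+b=1$, so the four are not collinear.

This reproduces the exponents in every row with one $\lambda$. In the three rows with two entries, the first representation covers all points but one. The second is nonzero at the remaining point already at order $n_0$, and adds one exponent equal to $n_0$. The restriction of $F_n$ thus has dimension at least $d_n$ in every row, which completes the proof.

As a check, $D\to P_8P_8$ has
$$\mathcal V=2\times\mathbf 3\ \oplus\ \bar{\mathbf 6}\ \oplus\ 2\times\mathbf{15}\ \oplus\ (2,1,-2)\ \oplus\ (3,0,-2).$$
Table II gives $0+1+2+3+3=9$ first-order relations beyond isospin. For $D\to P_1P_8$ it gives two. Both numbers agree with the computation in Ref. [10]. Eight of the nine are called pure SU(3) sum rules there. They follow from isospin and U-spin once the latter is applied to the neutral mesons as well.

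### C. Decay amplitudes for $B_c$ into two hadrons

Table III gives the counting for the $B_c$ channels. The class 2 representations are $\mathbf{27}=(2,0,-2)$, $\mathbf{64}=(3,0,-3)$ and $\mathbf{35}=(3,-1,-2)$, together with $\mathbf 8$, $\mathbf{10}$ and the conjugates.

**Table III.** Independent amplitudes per partial wave. Here $d_3$ equals the number allowed by isospin.

| Final state | $\mathcal V$ | $d_0$ | $d_1$ | $d_2$ | $d_3$ |
|---|---|---|---|---|---|
| $DP$, tree | $\mathbf 3+\bar{\mathbf 6}+\mathbf{15}$ | 3 | 7 | 8 | 8 |
| $DP$, penguin | same | 1 | 4 | 5 | 5 |
| $BP$ | same | 2 | 6 | 8 | 8 |
| $PP$ | $\mathbf 1+\mathbf 8+\mathbf{27}$ | 1 | 3 | 4 | 4 |
| $T_8\bar T_8$, $PV$ | $\mathbf 1+\mathbf 8+\mathbf 8+\mathbf{10}+\overline{\mathbf{10}}+\mathbf{27}$ | 2 | 7 | 9 | 9 |
| $T_{10}\bar T_8$ | $\mathbf 8+\mathbf{10}+\mathbf{27}+\mathbf{35}$ | 1 | 4 | 7 | 8 |
| $T_8\bar T_{10}$ | $\mathbf 8+\overline{\mathbf{10}}+\mathbf{27}+\overline{\mathbf{35}}$ | 1 | 4 | 6 | 6 |
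| $T_{10}\bar T_{10}$ | $\mathbf 1+\mathbf 8+\mathbf{27}+\mathbf{64}$ | 1 | 3 | 5 | 6 |

Let $A_q$ be the CKM-free amplitude for a $b$ decay creating $q=d,s$. For a U-spin doublet $(Z_d,Z_s)$ accompanied by a neutral octet member, the $U=2$ component gives
$$A_d(Z_sK^0)+A_s(Z_d\bar K^0)-A_d(Z_d\chi)+A_s(Z_s\chi)=O(\varepsilon^2),\qquad \chi=\frac{\sqrt3\,\eta-\pi^0}{\sqrt2}. \tag{13}$$
By Table III, this is the only first-order relation beyond isospin for $DP$. It holds for the tree and the penguin separately, with $Z=(D^-,D_s^-)$. For two distinct octets there are exactly two relations, since either octet can supply $Z$.

For $B_c^+\to BP$, let $\hat A$ be an amplitude divided by its value at $\varepsilon=0$. The final states contain two U-spin triplets, and their $U=2$ components give the two relations
$$\hat A(B_s^0\pi^+)+\hat A(B^0K^+)=\hat A(B_s^0K^+)+\hat A(B^0\pi^+)+O(\varepsilon^2),$$
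$$\hat A(B^+\bar K^0)+\hat A(B^+K^0)=\tfrac12\hat A(B^+\pi^0)+\tfrac32\hat A(B^+\eta)+O(\varepsilon^2). \tag{14}$$

## IV. Decay width relations for $B_c$ decays into two hadrons

Let $\hat\Gamma$ be a width divided by its squared CKM factor. On any single multiplet, $Y$ and $g$ are singlet plus octet operators. Multiplication by either therefore maps $F_n$ into $F_{n+1}$.

The hadron masses obey Eq. (5) with $\lambda=\mu$. Away from thresholds, the square root of the phase space factor can thus be absorbed into $X$ without changing the form (3). The relations below hold for the widths themselves.

### A. $B_c\to P+P$ and baryon pairs containing a decuplet

These four classes have one amplitude per partial wave in the symmetry limit. Table IV gives one channel for each isospin amplitude, with its relative width $W$ at $\varepsilon=0$. The $W$ are squared Clebsch–Gordan coefficients [17], and for $PP$ and $T_{10}\bar T_{10}$ they agree with Ref. [5].

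**Table IV.** Channels of $B_c^-$, with $W$ in brackets. A bar denotes the antiparticle of the state under it.

| Final state | Label | $q=d$ | $q=s$ |
|---|---|---|---|
| $PP$ | | $K^0K^-$ [6], $\pi^-\eta$ [4] | $\pi^-\bar K^0$ [6], $K^-\eta$ [1] |
| $T_{10}\bar T_8$ | $N$ | $\Delta^0\bar p$ [2] | $\Sigma^{*0}\bar p$ [1] |
| | $\Sigma$ | $\Sigma^{*0}\overline{\Sigma^+}$ [1] | $\Xi^{*0}\overline{\Sigma^+}$ [2] |
| | $\Lambda$ | $\Sigma^{*-}\bar\Lambda$ [3] | $\Xi^{*-}\bar\Lambda$ [3] |
| | $\Xi$ | $\Xi^{*-}\overline{\Xi^0}$ [2] | $\Omega^-\overline{\Xi^0}$ [6] |
| $T_8\bar T_{10}$ | $N$ | $p\,\overline{\Delta^{++}}$ [6] | |
| | $\Sigma$ | $\Sigma^-\overline{\Sigma^{*0}}$ [1] | $\Sigma^+\overline{\Delta^{++}}$ [6] |
| | $\Lambda$ | $\Lambda\overline{\Sigma^{*+}}$ [3] | |
| | $\Xi$ | $\Xi^-\overline{\Xi^{*0}}$ [2] | $\Xi^-\overline{\Sigma^{*0}}$ [1] |
| $T_{10}\bar T_{10}$ | 0 | $\Delta^+\overline{\Delta^{++}}$ [3] | $\Sigma^{*+}\overline{\Delta^{++}}$ [3] |
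| | 1 | $\Sigma^{*0}\overline{\Sigma^{*+}}$ [2] | $\Xi^{*0}\overline{\Sigma^{*+}}$ [4] |
| | 2 | $\Xi^{*-}\overline{\Xi^{*0}}$ [1] | $\Omega^-\overline{\Xi^{*0}}$ [3] |

Set $\sigma=0,1$ for $q=d,s$, and use the following variables:

- For $PP$, use $\sigma$ and the sum $g_1+g_2$ over the two mesons.
- For $T_{10}\bar T_8$ and $T_8\bar T_{10}$, use $\sigma$ and the $Y,g$ of the octet member.
- For $T_{10}\bar T_{10}$, use $\sigma$ and the label in Table IV, which is the strangeness of the antibaryon.

The symmetric amplitude times any polynomial of degree at most $n$ in these variables lies in $F_n$. On the channels of Table IV, such polynomials have ranks $(1,3,4)$, $(1,4,7,8)$, $(1,4,6)$ and $(1,3,5,6)$. These equal the $d_n$ of Table III, so no other amplitudes exist. Squaring and summing over partial waves gives
$$\gamma\equiv\hat\Gamma/W=\sum_n\varepsilon^nQ_n, \tag{15}$$
where $Q_n$ is a real polynomial of degree at most $n$.

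Conversely, any such series with $Q_0>0$ has a square root of the same form. Equation (15) is therefore the complete constraint on the widths at every order. The relations through order $n$ are generated by the linear combinations that annihilate polynomials of degree at most $n$.

For $PP$, the four channels lie at $(\sigma,g_1+g_2)=(0,1),(0,2),(1,\frac52),(1,\frac12)$. The unique relation is
$$\boxed{\,3\hat\Gamma(\pi^-\eta)+6\hat\Gamma(K^-\eta)=2\hat\Gamma(K^0K^-)+\hat\Gamma(\pi^-\bar K^0)+O(\varepsilon^2).\,} \tag{16}$$
It requires neither the $\eta$–$\eta'$ mixing angle nor the singlet amplitude.

For the baryons, define $\delta=\gamma_s-\gamma_d$ at a fixed label, and
$$\mathcal G_q=2\gamma_q(N)+2\gamma_q(\Xi)-\gamma_q(\Sigma)-3\gamma_q(\Lambda).$$
Up to errors of order $\varepsilon^2$, the complete lists are
$$T_{10}\bar T_8:\qquad \mathcal G_d=0,\qquad \delta(N)=\delta(\Sigma)=\delta(\Lambda)=\delta(\Xi), \tag{17}$$
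$$T_8\bar T_{10}:\qquad \mathcal G_d=0,\qquad \delta(\Sigma)=\delta(\Xi), \tag{18}$$
$$T_{10}\bar T_{10}:\qquad \gamma_d(0)-2\gamma_d(1)+\gamma_d(2)=0,\qquad \delta(0)=\delta(1)=\delta(2). \tag{19}$$
For example, the first relation in Eq. (18) contains no CKM factor:
$$\tfrac13\Gamma(p\,\overline{\Delta^{++}})+\Gamma(\Xi^-\overline{\Xi^{*0}})=\Gamma(\Sigma^-\overline{\Sigma^{*0}})+\Gamma(\Lambda\overline{\Sigma^{*+}})+O(\varepsilon^2).$$

Exactly two combinations also survive second-order breaking:
$$\mathcal G_s-\mathcal G_d=O(\varepsilon^3)\quad(T_{10}\bar T_8),\qquad \delta(0)-2\delta(1)+\delta(2)=O(\varepsilon^3)\quad(T_{10}\bar T_{10}). \tag{20}$$
Through third order only the isospin relations remain.

### B. $B_c\to B+P$ and $B_c\to T_8+\bar T_8$

When several amplitudes are present at $\varepsilon=0$, their phases matter. Suppose that a smooth function of the widths vanishes through first order. Let $\xi_i$ be its gradient with respect to the $|A_i|^2$ at a symmetric point with amplitudes $A_i^{(0)}$. We count relations by these gradients, which discards trivial ones such as the square of a leading-order relation.

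For every allowed first-order correction, $\mathrm{Re}\sum_i\xi_iA_i^{(0)*}A_i^{(1)}=0$. The allowed corrections form a complex vector space, independently in each partial wave. Hence
$$\sum_i\xi_iA_i^{(0)*}\,A_i=O(\varepsilon^2) \tag{21}$$
must be one of the amplitude relations of Sec. III. Since the $\xi_i$ are real, this gives a *phase condition*: if two channels enter that relation with nonzero coefficients in a real ratio, their leading amplitudes must also have a real ratio.

For $BP$, the two relations (14) involve disjoint channels, so Eq. (21) allows at most two width relations. Both exist, because $|\hat A|^2=2\,\mathrm{Re}\hat A-1+O(\varepsilon^2)$:
$$\hat\Gamma(B_s^0\pi^+)+\hat\Gamma(B^0K^+)=\hat\Gamma(B_s^0K^+)+\hat\Gamma(B^0\pi^+)+O(\varepsilon^2),$$
$$\hat\Gamma(B^+\bar K^0)+\hat\Gamma(B^+K^0)=\hat\Gamma(B^+\pi^0)+\hat\Gamma(B^+\eta)+O(\varepsilon^2). \tag{22}$$
These are instances of the U-spin master sum rule of Ref. [8]. Our addition is that full SU(3) gives no further relation, linear or nonlinear.

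For $T_8\bar T_8$, the two octets in $\mathbf 8\otimes\mathbf 8$ give two leading couplings:
$$A(n\bar p)=a_8',\qquad A(\Xi^-\overline{\Xi^0})=a_8'',\qquad A(\Lambda\overline{\Sigma^+})=A(\Sigma^-\bar\Lambda)=\frac{a_8'+a_8''}{\sqrt6}.$$
The ratios of Ref. [5] correspond to $a_8''=0$, which SU(3) does not require.

One copy of Eq. (13) contains $n\bar p$ and $\Lambda\overline{\Sigma^+}$. The other contains $\Xi^-\overline{\Xi^0}$ and $\Sigma^-\bar\Lambda$. None of these four channels enters an isospin relation. If $a_8''/a_8'$ is not real in some partial wave, the phase condition excludes both copies from Eq. (21). Only the isospin ratios then survive first-order breaking.

The same condition shows that Eq. (16) is not a combination of U-spin and isospin rate relations. Under U-spin alone, the only first-order amplitude relation for $PP$ is Eq. (13), and the relative phase of $A(\pi^-\eta)$ and $A(K^0K^-)$ is free. The two subgroups must be combined before the amplitudes are squared.

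### C. $B_c\to D+P$ and CP asymmetries

The eight $DP$ channels and their CP conjugates have amplitudes
$$A=V_{ub}V_{uq}^*A^T+V_{tb}V_{tq}^*A^P,\qquad \bar A=V_{ub}^*V_{uq}A^T+V_{tb}^*V_{tq}A^P.$$
The CKM phase makes this change of variables invertible. By Table III there are $16-7-4=5$ amplitude relations through first order. Two are Eq. (13) for $A^T$ and for $A^P$. The other three are
$$A^P(\bar D^0\pi^-)=-\sqrt2A^P(D^-\pi^0),\qquad A^P(\bar D^0K^-)=A^P(D^-\bar K^0),\qquad A^P(D_s^-\pi^0)=0. \tag{23}$$

Consider the three pairs
$$(D_s^-K^0,\ D^-\eta),\qquad(\bar D^0\pi^-,\ D^-\pi^0),\qquad(\bar D^0K^-,\ D^-\bar K^0).$$
In the notation of Ref. [5], their leading tree amplitudes are, up to real factors,
$$(a_3+a_6-a_{15},\ a_3+3a_6+3a_{15}),$$
$$(a_3-a_6+3a_{15},\ a_3-a_6-5a_{15}),$$
$$(a_3-a_6+3a_{15},\ a_3+a_6-a_{15}).$$
For generic strong phases, the ratio within each pair is therefore not real, either for $A$ or for $\bar A$.

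The first pair occurs only in the two copies of Eq. (13). Any nonzero combination of these contains the pair with a real ratio of coefficients, in $A$ or in $\bar A$. The phase condition excludes it. The second and third pairs then exclude the first two relations in Eq. (23). What remains is the isospin result
$$\mathcal A^{\rm dir}_{CP}(B_c^-\to D_s^-\pi^0)=0.$$

The $DP$ relations among CP asymmetries in Refs. [3, 5] thus cannot be freed of first-order breaking by any smooth combination of the sixteen widths. For linear CP relations in $B\to PP,PV$, a corresponding negative result was obtained in Ref. [18].

## V. Conclusions

We have solved the strange-mass spurion expansion of nonleptonic decay amplitudes to all orders. Equation (5) gives the reduced amplitudes, Eqs. (9) and (10) generate all their linear relations, and Table II counts them. These results hold for any parent hadron and any number of final hadrons, for each Hamiltonian in Table I.

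For two-body $B_c$ decays, Eqs. (16)–(19) reduce the error of the annihilation width relations from $O(\varepsilon)$ to $O(\varepsilon^2)$. Equation (20) reduces it to $O(\varepsilon^3)$, and no relation beyond isospin does better. For $B+P$ the two U-spin rate relations are complete. For $D+P$ and $T_8+\bar T_8$ with generic phases, comparable precision needs dynamical input. The results fix the order of each correction, while its coefficient must come from data or from a dynamical calculation.
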